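\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bag}{\mathsf{bag}}
\newcommand{\adh}{\mathsf{adh}}
\newcommand{\mrg}{\mathsf{mrg}}
\newcommand{\cmp}{\mathsf{comp}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\lca}{\mathsf{lca}}
\newcommand{\dir}{\mathsf{dir}}
\newcommand{\torso}{\mathsf{torso}}
\newcommand{\tu}{t_{\mathrm u}}
\newcommand{\tq}{t_{\mathrm q}}

\title{Connectivity under vertex failures\\ in time linear in the number of failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Pilipczuk, Schirrmacher, Siebertz, Toru\'nczyk, and Vigny showed that after
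fixed-parameter preprocessing of a graph, one can decide in time
$2^{2^{\Oh(k)}}$ whether $k$ given vertices separate two others. Later data
structures are much faster, but all of their time bounds are at least quadratic
in $k$. We give a deterministic data structure that answers a query with
$d\le k$ failed vertices in the optimal time $\Oh(d)$. It is built in time
$2^{\poly(k)}n+\Oh(m)$ and occupies $\Oh(\min\{m,kn\}+n)+2^{\poly(k)}$ words,
which is optimal up to the last term.

We then ask whether, after an $\Oh(d)$-time update that fixes the failed
vertices, queries can take constant time, independent of $k$. We show that they
can, with error probability $n^{-\Omega(1/k)}$. Two unconditional cell-probe
lower bounds show that little more is possible. The exponent $1/k$ is optimal,
and a deterministic data structure with almost linear space and $\poly(k)$
update time needs query time $\Omega(k/\log k)$.
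\end{abstract}

\section{Introduction}

\subsection{Connectivity under vertex failures}

A \emph{connectivity oracle under vertex failures} is built from an undirected
graph $G$, with $n$ vertices and $m$ edges, and an integer $k$. An
\emph{update} specifies a set $F$ of $d\le k$ failed vertices. A \emph{query}
then asks whether two vertices $s,t$ are connected in $G-F$.

For general graphs the problem was first studied by Duan and
Pettie~\cite{DP10,DP20}. After the work of Long and Saranurak~\cite{LS22}, Long
and Wang~\cite{LW24}, and Bhattacharya, Farokhnejad, Saranurak, and
Wang~\cite{BFSW26}, there is a deterministic oracle with near-linear space,
update time $d^2\log^{\Oh(1)}n$, and query time $\Oh(d)$.

A second line of work treats $k$ as a small parameter and asks for time bounds
that do not depend on $n$. Van den Brand and Saranurak~\cite{BS19} gave a
randomized oracle with quadratic space, update time $\Oh(k^\omega)$, and query
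time $\Oh(k^2)$. The first deterministic solution is due to Pilipczuk,
Schirrmacher, Siebertz, Toru\'nczyk, and Vigny~\cite[Theorem~1.1]{PSSTV22}. It
is built in time $2^{2^{\Oh(k)}}n^2(n+m)$, takes space $2^{2^{\Oh(k)}}(n+m)$,
and processes a triple $(s,t,F)$ in time $2^{2^{\Oh(k)}}$. A variant with
quadratic space takes time $\poly(k)$, where $\poly(k)$ stands for
$k^{\Oh(1)}$. Kosinas~\cite{Kos25} found an optimal oracle for $k=3$. Recently
Li, Long, Pidugu, Saranurak, and Wang~\cite{LLPSW26} obtained update time
$\Oh(k^4)$ and query time $\Oh(k^3)$, in space $\Oh(k^2n)$ times an
inverse-Ackermann-type factor. With $2^{\Oh(k^2)}n$ additional space, they get
update time $\Oh(k^6)$ and query time $\Oh(k)$. Their preprocessing takes time
$k^{\Oh(k^2)}n+\poly(k)\,n\log^2n+\Oh(m)$.

Li et al.\ name $\Oh(k^2)$ update time and $\Oh(k)$ query time as the ideal
bounds, because these match lower bounds that follow from the online
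matrix-vector (OMv) conjecture~\cite{HKNS15,LS22}. However, those lower bounds
assume polynomial preprocessing, whereas the oracles of~\cite{PSSTV22,LLPSW26}
use fixed-parameter preprocessing. Our main result shows that in the latter
setting there is no quadratic barrier. Throughout, $k\ge2$, and $\Oh(d)$ means
$\Oh(d+1)$.

\begin{theorem}\label{thm:main}
Given $G$ and $k$, one can deterministically construct, in time
$2^{\poly(k)}n+\Oh(m)$, a data structure of
$\Oh(\min\{m,kn\}+n)+2^{\poly(k)}$ words with the following property. Given
vertices $s,t$ and a set $F$ of $d\le k$ vertices, it decides in worst-case
time $\Oh(d)$ whether $s$ and $t$ are connected in $G-F$. All hidden constants
are absolute.
\end{theorem}

The model is the word RAM whose word length is logarithmic in the space used.
In particular, there is an absolute constant $\gamma>0$ such that for
$k\le(\log n)^\gamma$ the words have $\Oh(\log n)$ bits, as in~\cite{PSSTV22},
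the term $2^{\poly(k)}$ in the space bound can be dropped, and the
preprocessing time is $n^{1+o(1)}+\Oh(m)$.

The time $\Oh(d)$ is needed just to read $F$. The space is also optimal, up to
the additive term. To see this, let $j\le k\le\sqrt n$ and consider the
bipartite graphs with sides of size $n/2$ in which every left vertex has degree
$j$. A left and a right vertex are adjacent if and only if no set of at most
$k$ other vertices separates them. So these $2^{\Omega(jn\log n)}$ graphs need
distinct data structures. Finally, under the OMv conjecture the preprocessing
time cannot be made polynomial in both $n$ and $k$. For large $k$, the oracle
of~\cite{BFSW26} remains the one to use.

\subsection{Many queries under the same failures}

In terms of updates and queries, Theorem~\ref{thm:main} gives time $\Oh(d)$ for
both. The best one could hope for is update time $\Oh(d)$ and query time
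$\Oh(1)$. This is achievable with randomization.

\begin{theorem}\label{thm:rand}
Given $G$ and $k$, one can construct in expected time $2^{\poly(k)}n+\Oh(m)$ an
oracle of $2^{\poly(k)}n$ words with worst-case update time $\Oh(d)$ and
worst-case query time $\Oh(1)$. For every fixed triple $(s,t,F)$, the answer is
wrong with probability at most $n^{-1/(40k)}$.
\end{theorem}

The randomization cannot be removed, and the error cannot be made
$n^{-\Omega(1)}$. We prove this in the cell-probe model, with no conjecture and
no restriction on the preprocessing time. In the next two theorems,
$\beta\ge1$, $k\ge 2$, $\tu\ge2$, and $\tq\ge1$ are fixed. We consider an
oracle for $k$ failures that works on all graphs, uses words of at most
$\beta\log n$ bits, and probes at most $\tu$ cells per update and $\tq$ cells
per query. Logarithms are binary.

\begin{theorem}\label{thm:lb-det}
If the oracle is deterministic and uses $n^{1+o(1)}$ cells, then
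$\tq\log\tu\ge\lfloor k/2\rfloor/(10\beta)$.
\end{theorem}

\begin{theorem}\label{thm:lb-rand}
Suppose that $\tq^2\log\tu\le k/(160\beta)$. Then, whatever the space usage,
for infinitely many $n$ there are an $n$-vertex graph and a triple $(s,t,F)$ on
which the oracle errs with probability more than $n^{-160\beta\tq/k}$.
\end{theorem}

So in almost linear space, deterministic queries in constant time require
update time $2^{\Omega(k)}$. Moreover, the query time of
Theorem~\ref{thm:main} is optimal up to a factor $\Oh(\log k)$, even among
deterministic oracles with update time $\poly(k)$. Theorems~\ref{thm:rand}
and~\ref{thm:lb-rand} together show that, for large $k$, the best error
probability for update time $\Oh(k)$ and query time $\Oh(1)$ is
$n^{-\Theta(1/k)}$.

\paragraph*{Organization.}
Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelims}
collects the tools. Sections~\ref{sec:queries} and~\ref{sec:torso} give a data
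structure with time $\Oh(d)$ and space $2^{\poly(k)}n$.
Section~\ref{sec:space} reduces the space, which proves
Theorem~\ref{thm:main}. Theorem~\ref{thm:rand} is proved in
Section~\ref{sec:rand}, and the lower bounds in Section~\ref{sec:lb}.

\section{Overview}\label{sec:overview}

\paragraph*{The framework.}
We build on the approach of~\cite{PSSTV22}. Take a tree decomposition with
small adhesions and unbreakable bags. Inside a bag, connectivity is decided by
a search that stops after a few vertices. The failures single out $\Oh(d)$
nodes, and for each of them one computes a \emph{profile}, which describes the
connectivity of its adhesion. Long paths between these nodes are skipped using
precomputed \emph{torsos}. Like Li et al.~\cite{LLPSW26}, we use Korhonen's
decomposition~\cite{Kor25}, and we compute torsos through shortcuts in the
tree.

\paragraph*{Linear time.}
A search in a bag can only ever meet $k^{\Oh(k)}$ vertices and children, and
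these are known in advance. So its outcome can be tabulated, and consulting the
table costs one dictionary lookup for each failure or damaged child at that
node.

This is not yet enough. The $\Oh(d)$ relevant adhesions may contain
$\Theta(dk)$ vertices, and we have no time even to find out which of them have
failed. We therefore compute profiles on demand, from the top. A node asks only
for the profiles of the children that its table mentions, and the table itself
tells which adhesion vertices of these children have failed. To compare $s$
with $t$, we move each of them up the tree, keeping just one vertex of its
component at a time.

\paragraph*{Optimal space.}
We can afford tables for only a $2^{-\poly(k)}$ fraction of the vertices. We
contract small parts of the tree, in the spirit of Gabow and
Tarjan~\cite{GT85}, and handle them with fault-tolerant labels. After that,
only $\Oh(1)$ searches per query start at a vertex without a table. To run such
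a search in time $\Oh(d)$, we color the graph so that for almost every starting
vertex, everything the search can meet has a different color. The search then
works with the colors, and checks each color carried by a failure only once.

\paragraph*{Constant query time and its limits.}
With random fingerprints of $\Theta((\log n)/k)$ bits, all the failures fit
into one word and a table can be consulted in constant time. The update can
then prepare all the upward moves at once.

For the lower bounds, the oracle is made to decide whether $N(s)\subseteq F$
for a vertex $s$ of degree $\lfloor k/2\rfloor$. A fast query cannot read all
of $N(s)$, so the update must have read something specific to $s$. We use cell
sampling~\cite{PTW10} to show that the update, which does not know $s$, cannot
always do so.

\section{Preliminaries}\label{sec:prelims}

The algorithm of Nagamochi and Ibaraki~\cite{NI92} finds in linear time a
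spanning subgraph of $G$ with at most $(k+1)n$ edges that has the same
components as $G$ after the deletion of any set of at most $k$ vertices. We
replace $G$ by this subgraph. Then we add isolated vertices until
\begin{equation}\label{eq:large}
n\ge 2^{k^c},
\end{equation}
where $c$ is a sufficiently large absolute constant. For
Theorem~\ref{thm:main} it now suffices to use $\Oh(n+m)$ words of
$\Theta(\log n)$ bits. None of the polynomials written as $\poly(k)$ below
depends on $c$.

\subsection{Word RAM tools}

A string is \emph{short} if it has $\poly(k)$ bits. By~\eqref{eq:large} it fits
in a word. A function on short strings that is computable in time
$2^{\poly(k)}$ can be tabulated in time and space $2^{\poly(k)}\le n$, and is
then evaluated by one \emph{lookup}. A list of $\poly(k)$ short strings is
short, so it can be read, extended, or rearranged in constant time. We also use
the following deterministic structures.

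\begin{enumerate}[(D1),nosep]
\item After linear preprocessing of a rooted tree, one can find in constant
time the least common ancestor $\lca(x,y)$, and the child $\dir(x,y)$ of $x$
that is an ancestor of a given strict descendant $y$ of
$x$~\cite{HT84,PSSTV22}.
\item A set of $\log^{\Oh(1)}n$ words can be maintained in linear space, with
insertion, membership, predecessor, and rank in constant time~\cite{PT14}. In
particular, $\Oh(d)$ words can be sorted in time $\Oh(d)$.
\item A static dictionary for $N$ words with constant access time can be built
in time $N^{\Oh(1)}$. Use (D2) if $N\le\log n$. Otherwise use~\cite{FKS84},
whose deterministic construction takes time $(N\log n)^{\Oh(1)}$.
\end{enumerate}

\subsection{Tree decompositions}

We use the notation of~\cite{PSSTV22}. Tree decompositions are rooted, and
every node is an ancestor of itself. The \emph{adhesion} $\adh(x)$ of a node
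$x$ is the intersection of $\bag(x)$ with the bag of the parent; it is empty at
the root. The \emph{margin} is $\mrg(x)=\bag(x)\setminus\adh(x)$, and $\cmp(x)$
is the union of the margins of the descendants of $x$. Each vertex $v$ lies in
the margin of exactly one node, $\tp(v)$. Let $G_x$ be the graph on
$\cmp(x)\cup\adh(x)$ formed by the edges of $G$ that have an endpoint in
$\cmp(x)$. Each adhesion is stored in a fixed order, so its vertices can be
referred to by their positions.

A decomposition is \emph{regular} if every non-root node $x$ has a nonempty
margin, $G[\cmp(x)]$ is connected, and $N(\cmp(x))=\adh(x)$. We call a node $x$
\emph{unbreakable} if for every set $F$ of at most $k$ vertices, at most one
component of $G-F$ has more than $|F|$ vertices in $\bag(x)$.

The following is a special case of Korhonen's theorem on $(k+1)$-lean tree
decompositions.

\begin{theorem}[{\cite[Theorem~1.2]{Kor25}}]\label{thm:lean}
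In time $k^{\Oh(k^2)}n+\Oh(m)$ one can deterministically compute a tree
decomposition with adhesions of size at most $k$ in which no two subsets
$X_1,X_2$ of the same bag can be separated in $G$ by fewer than
$\min\{k+1,|X_1|,|X_2|\}$ vertices.
\end{theorem}

\begin{lemma}\label{lem:decomp}
Within the same time one can compute a regular tree decomposition with
adhesions of size at most $k$ in which all nodes are unbreakable and the root
has an empty bag. One can also compute a spanning forest $\tau$ of $G$ such
that $\tau[\cmp(x)]$ is connected for every non-root node $x$.
\end{lemma}

\begin{proof}
All nodes in Theorem~\ref{thm:lean} are unbreakable. We apply the standard
refinement (see~\cite{BP16}). The new nodes are the components $C$ of the
graphs $G[\cmp(x)]$ that meet $\mrg(x)$. The bag of $C$ is
$(C\cap\mrg(x))\cup N(C)$. It is a subset of $\bag(x)$, so $C$ is unbreakable.
The children of $C$ are the components of $G[C\setminus\mrg(x)]$, and the
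components of $G$ are the children of a new root. Then $\cmp(C)=C$ and
$\adh(C)=N(C)$, so the result is regular.

To compute it, process the old nodes bottom-up. For each new node $C$ keep the
set $N(C)$, with one edge from each of its vertices into $C$. If
$N(C)\neq\emptyset$, hand $C$ to the deepest old node of the form $\tp(v)$ with
$v\in N(C)$. At $x$, the new nodes are found by one graph search on $\mrg(x)$
and the sets handed to $x$, each treated as a single vertex. The tree edges of
these searches form $\tau$. Apart from reading the old decomposition, this
takes time $\Oh(kn+m)$.
\end{proof}

A regular decomposition has at most $n+1$ nodes.

\section{Connectivity queries in linear time}\label{sec:queries}

In this section we prove Theorem~\ref{thm:main} with the weaker space bound
$2^{\poly(k)}n$. Fix the decomposition of Lemma~\ref{lem:decomp} and a set $F$
of $d\le k$ failed vertices.

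\subsection{Basic ingredients}\label{sec:zones}

\paragraph*{Zones.}
A node $x$ is \emph{affected} if $\cmp(x)$ meets $F$. Let $Y$ be the closure
under $\lca$ of the set consisting of the root and the nodes $\tp(u)$ for
$u\in F$. Let $Y'$ be the set of affected children of nodes of $Y$. Every
$z\in Y'$ has a unique highest descendant in $Y$, which we denote by $y(z)$. We
have $|Y'|=|Y|-1\le2d$.

The \emph{heads} are the nodes of $Y$ and all their children. The \emph{zone}
$W(h)$ of a head $h$ consists of the vertices $v$ for which $h$ is the deepest
head among the ancestors of $\tp(v)$. The zones partition $V(G)$, and there are
three kinds of heads:
\begin{enumerate}[(a),nosep]
\item $h\notin Y\cup Y'$. Then $W(h)=\cmp(h)$, and this set avoids $F$.
\item $h\in Y'\setminus Y$. Then $W(h)=\cmp(h)\setminus\cmp(y(h))$, and this
set avoids $F$.
\item $h\in Y$. Then $W(h)=\mrg(h)$.
\end{enumerate}
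Let $d_h$ be $1+|F\cap W(h)|$ plus the number of affected children of $h$. Then
\begin{equation}\label{eq:sum}
\sum_{h\in Y\cup Y'}d_h=\Oh(d).
\end{equation}

\paragraph*{Profiles.}
The \emph{mask} of a node $h$ is the set of positions of failed vertices in
$\adh(h)$. For each head $h$ we define, bottom-up, an equivalence relation
$\approx_h$ on $(W(h)\cup\adh(h))\setminus F$. The \emph{profile} of $h$
consists of its mask and the restriction of $\approx_h$ to $\adh(h)\setminus F$.
Written in terms of positions, it is a short string.

In case (a), all vertices are equivalent.

In case (b), note that $\adh(y(h))\subseteq W(h)\cup\adh(h)$. We take the
finest equivalence relation that contains the relation in the profile of $y(h)$
and in which every component of $G[W(h)]$, together with its neighbors in
$\adh(h)\setminus F$, lies in one class.

For case (c), the \emph{connectors} of a node $h$ are its children and the
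edges of $G_h[\bag(h)]$. The \emph{ends} of a child are the vertices of its
adhesion, and the ends of an edge are its endpoints. A connector \emph{joins}
two of its ends outside $F$ if it is an edge, or if it is a child whose profile
makes them equivalent. The joined pairs form a graph $H_h$ on
$\bag(h)\setminus F$. A component of $H_h$ is \emph{large} if it has more than
$d$ vertices. The union of the large components, if nonempty, is one class of
$\approx_h$, and its \emph{name} is $*$. Every other component is a class of
its own, and its name is its least vertex.

The next property is the one called semi-correctness in~\cite{PSSTV22}.

\begin{lemma}\label{lem:semi}
Let $h$ be a head and $u,v\in(W(h)\cup\adh(h))\setminus F$. If $u$ and $v$ are
connected in $G_h-F$, then $u\approx_hv$. If $u\approx_hv$, then $u$ and $v$
are connected in $G-F$.
\end{lemma}

\begin{proof}
Case (a) follows from regularity. In cases (b) and (c) we use induction. Cut a
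$u$-$v$ path in $G_h-F$ at its vertices in $W(h)\cup\adh(h)$. Each part is
either an edge with an endpoint in $W(h)$, or a path in $G_z-F$ between two
vertices of $\adh(z)$. Here $z=y(h)$ in case (b), and $z$ is a child of $h$ in
case (c). The ends of each part are equivalent, which gives the first claim.

For the second claim, the pairs that generate $\approx_h$ in case (b), and the
edges of $H_h$ in case (c), are connected in $G-F$ by induction. All large
components of $H_h$ lie in the same component of $G-F$ because $h$ is
unbreakable.
\end{proof}

A \emph{step} at a vertex $v\in W(h)\setminus F$ returns a vertex of $\adh(h)$
that is $\approx_h$-equivalent to $v$, or reports that there is none. In the
latter case $v$ is \emph{final}. A returned vertex is connected to $v$ in
$G-F$, and it lies in the zone of a strict ancestor of $h$. So repeated steps
lead from any vertex outside $F$ to a final vertex of the same component. We
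call this a \emph{climb}.

\begin{lemma}\label{lem:final}
Final vertices $v\in W(h)$ and $v'\in W(h')$ are connected in $G-F$ if and only
if $h=h'$ and $v\approx_hv'$.
\end{lemma}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:semi}. By the same lemma, the component
$K$ of $v$ in $G_h-F$ avoids $\adh(h)$. Hence $K\subseteq\cmp(h)$, and $K$ is a
component of $G-F$. If $v'\in K$, then $h$ is an ancestor of $\tp(v')$, and
therefore of $h'$. By symmetry $h=h'$, and Lemma~\ref{lem:semi} gives
$v\approx_hv'$.
\end{proof}

\paragraph*{Torsos.}
Let $z$ be a non-root node and $y$ a strict descendant of $z$. As $G[\cmp(z)]$
is connected, every component $D$ of $G[\cmp(z)\setminus\cmp(y)]$ meets
$\adh(y)$. Let $\torso(z,y)$ be the short string that records
\begin{itemize}[nosep]
\item which positions of $\adh(z)$ and $\adh(y)$ hold the same vertex, and
\item for each such $D$, the positions of $D\cap\adh(y)$ and of
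$N(D)\cap\adh(z)$.
\end{itemize}
This is a coarser version of the torso of~\cite{PSSTV22}, which makes it easier
to compute. The next lemma is proved in Section~\ref{sec:torso}.

\begin{lemma}\label{lem:torso}
Suppose we are given a regular tree decomposition with adhesions of size at
most $k$ and with $N$ non-leaf nodes, together with a forest $\tau$ as in
Lemma~\ref{lem:decomp}. In time $\poly(k)\,n$ one can build a data structure of
$\Oh(n+\sum_x|\adh(x)|)+\poly(k)\,N$ words that, given $z$ and $y$ as above,
does the following in constant time:
\begin{enumerate}[(i),nosep]
\item it returns $\torso(z,y)$;
\item given also $v\in\cmp(z)\setminus\cmp(y)$, it returns the position of a
vertex of $\adh(y)$ in the component of $v$ in $G[\cmp(z)\setminus\cmp(y)]$.
\end{enumerate}
\end{lemma}

\subsection{Data structure}\label{sec:tables}

\paragraph*{Searching a bag.}
Let $x$ be a node and $u\in\bag(x)$. Select $k^2+2k$ other vertices that share
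a connector of $x$ with $u$, or all of them if there are fewer. For each
selected vertex, select $k+1$ connectors that it shares with $u$, or all of
them if there are fewer. Let $S_x(u)$ be the set of selected connectors. These
sets do not depend on $F$. They can all be computed in time $\poly(k)\,n$ by
radix sorting the pairs of ends of connectors.

\begin{lemma}\label{lem:select}
Let $x\in Y$ and $u\in\bag(x)\setminus F$. The connectors in $S_x(u)$ join $u$
to all its neighbors in $H_x$, or to at least $k$ of them.
\end{lemma}

\begin{proof}
At most $k$ children are affected, and any other connector joins all pairs of
its ends outside $F$. So a selected vertex that is adjacent to $u$ in $H_x$ is
joined to $u$ by a selected connector. This settles the case where all
candidates were selected. Otherwise $k^2+2k$ vertices were selected. At most
$k$ of them have failed, at most $k^2$ are ends of affected children, and all
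the others are adjacent to $u$.
\end{proof}

The \emph{search} from $v\in\bag(x)\setminus F$ visits $v$, and then repeatedly
visits a new vertex that is joined to some visited vertex $u$ by a connector in
$S_x(u)$. If it visits $d+1$ vertices, it stops, and the component of $v$ in
$H_x$ is large. If it gets stuck earlier, then at most $k$ vertices have been
visited. By Lemma~\ref{lem:select} they form the whole component of $v$.

Vertices and nodes are both called \emph{items}. Let $I_x(u)$ consist of $u$,
the children in $S_x(u)$, and all ends of connectors in $S_x(u)$. A \emph{move}
goes from $u$ to a vertex of $I_x(u)$. Let $R_x(v)$ be the union of the sets
$I_x(u)$ over all $u$ reachable from $v$ in at most $k$ moves. This set has
size $k^{\Oh(k)}$ and does not depend on $F$. The search from $v$ depends only
on $d$, on which items of $R_x(v)$ are failed or affected, and on the profiles
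of the affected ones.

\paragraph*{Tables.}
Let $Z\subseteq\bag(x)$ have size at most $k$. Let $R(x,Z)$ be a list, without
repetitions, of the items in the sets $R_x(v)$ for $v\in\adh(x)\cup Z$. We let
it begin with $\adh(x)$. Note that \emph{if a child is on the list, then so is
its entire adhesion}. The \emph{pattern} of the list is the set of positions
that hold a failed vertex or an affected child. It has at most $2k$ elements,
so it is a short string. The \emph{table} of $(x,Z)$ has three parts.
\begin{enumerate}[nosep]
\item A dictionary that maps the items of $R(x,Z)$ to their positions.
\item An array that maps a pattern to the masks of the affected children on the
list.
\item An array that maps $d$, a pattern, and the profiles of these children to
the \emph{outcome}. The outcome is the restriction of $\approx_x$ to
$(\adh(x)\cup Z)\setminus F$, written in terms of positions in $\adh(x)$ and
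in $Z$, with the class $*$ marked. If $Z=\{v\}$, it also includes the name of
the class of $v$.
\end{enumerate}
Both arrays are indexed by short strings. An outcome is computed by running the
searches from the vertices of $(\adh(x)\cup Z)\setminus F$. So a table takes
time and space $2^{\poly(k)}$.

The data structure consists of
\begin{itemize}[nosep]
\item the tree with its preorder intervals and (D1), and the map $\tp$;
\item every adhesion, as an array and as a dictionary (D2);
\item the structure of Lemma~\ref{lem:torso};
\item the tables of $(x,\emptyset)$ and $(x,\{v\})$ for all nodes $x$ and all
$v\in\mrg(x)$.
\end{itemize}
It is built in time and space $2^{\poly(k)}n$.

\subsection{Implementation of queries}\label{sec:impl}

Let $(s,t,F)$ be given. We store $F$ using (D2), and we may assume
$s,t\notin F$. To find $Y$, sort the root and the nodes $\tp(u)$, $u\in F$, in
preorder, and add the least common ancestors of consecutive ones. Sorting again
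and scanning with a stack gives the ancestor order on $Y$, and $\dir$ queries
give $Y'$. We also list, for each $x\in Y$, the failed vertices in $\mrg(x)$
and the affected children.

The preorder intervals of the nodes of $Y\cup Y'$ have $\Oh(d)$ endpoints. We
store them using (D2), and record for each gap between them the deepest node of
$Y\cup Y'$ that covers it. All of this takes time $\Oh(d)$. Afterwards, the
zone of any vertex is found by one predecessor search and at most one $\dir$
query.

A \emph{request} to a head $h\in Y\cup Y'$ supplies the mask of $h$ and asks
for its profile.

\begin{lemma}\label{lem:local}
Let $h\in Y\cup Y'$ and suppose that the mask of $h$ is known. Each of the
following can be done in time $\Oh(d_h)$, if requests to strict descendants of
$h$ are counted as unit-time operations: computing the profile of $h$, making a
step at a vertex of $W(h)\setminus F$, and testing whether two vertices of
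$W(h)\setminus F$ are equivalent.
\end{lemma}

\begin{proof}
Suppose $h\in Y$. We use the table of $(h,\emptyset)$ for the profile, and the
table of $(h,\{v\})$ for a step at $v$ or for the name of the class of $v$.
Look up the failed vertices of $\mrg(h)$ and the affected children of $h$ in
the dictionary of the table. Together with the mask of $h$, this gives the
pattern. The first array gives the masks of the affected children on the list.
We request their profiles and read the outcome from the second array.

Suppose $h\in Y'\setminus Y$, and let $y=y(h)$. Since $W(h)$ avoids $F$, the
mask of $h$ and $\torso(h,y)$ determine the mask of $y$. We request the profile
of $y$. One lookup now gives the restriction of $\approx_h$ to
$(\adh(h)\cup\adh(y))\setminus F$. By Lemma~\ref{lem:torso}(ii), any vertex of
$W(h)$ can be replaced by an equivalent vertex of $\adh(y)$.
\end{proof}

We answer requests recursively by Lemma~\ref{lem:local}, and remember each
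profile once it is computed. By~\eqref{eq:sum}, all profile computations in one
query take total time $\Oh(d)$.

Next we compute, top-down, the masks of those nodes of $Y\cup Y'$ that are
ancestors of $\tp(s)$. The root and its children have empty adhesions. The
passage from $h\in Y'\setminus Y$ to $y(h)$ was described above. To pass from
$h\in Y$ to its child $z$ on the path, we use $\torso(h,z)$ for the failed
vertices of $\adh(h)$, and we look up each failed vertex of $\mrg(h)$ in the
dictionary of $\adh(z)$. Only one child of $h$ is considered, so the cost is
$\Oh(d_h)$.

Now we climb from $s$. Only the first step can be in a zone of kind (a). There
it suffices to inspect at most $d+1$ vertices of the adhesion to find one
outside $F$, if there is any. All other steps are covered by
Lemma~\ref{lem:local}. They occur at distinct heads, so they take time $\Oh(d)$
by~\eqref{eq:sum}. We do the same for $t$, and compare the two final vertices
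using Lemmas~\ref{lem:final} and~\ref{lem:local}. The whole query takes time
$\Oh(d)$.

\section{Torso queries}\label{sec:torso}

This section proves Lemma~\ref{lem:torso}.

\paragraph*{Composition.}
Let $x$ be a non-root strict ancestor of $z$, and $z$ a strict ancestor of $y$.
We claim that $\torso(x,z)$ and $\torso(z,y)$ determine $\torso(x,y)$. The set
$\cmp(x)\setminus\cmp(y)$ is the disjoint union of the upper part
$\cmp(x)\setminus\cmp(z)$ and the lower part $\cmp(z)\setminus\cmp(y)$. Every
edge between the parts has its upper endpoint in $\adh(z)$, so the two torsos
tell which components merge. A vertex of $\adh(x)$ with a neighbor in the lower
part belongs to $\adh(z)$, and so does a vertex of $\adh(y)$ outside the lower
part. Hence the remaining entries are determined as well. Thus torsos can be
composed by a lookup.

\paragraph*{Parent and child.}
For a non-root node $x$, let $Q_x$ be obtained from $G[\cmp(x)]$ by contracting
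$\cmp(z)$ to a vertex $z$, for every child $z$. These graphs are connected, and
they can be built from the margins and adhesions in total time $\Oh(kn)$. The
components of $G[\cmp(x)\setminus\cmp(z)]$ correspond to those of $Q_x-z$.

Run a depth-first search in $Q_x$ from a vertex of $\mrg(x)$. For each subtree
of the search tree, compute the highest vertex reached by a back edge from it.
For each $a\in\adh(x)$, compute also how many vertices of the subtree are
adjacent to $a$, where a contracted vertex $z$ counts if $a\in\adh(z)$. The
vertex $z$ has at most $k$ children in the search tree. The components of
$Q_x-z$ are the subtrees of those children that have no back edge going
strictly above $z$, and the rest of the graph. So the counts and the preorder
intervals give $\torso(x,z)$ in time $\poly(k)$. We store this word at $z$.

\paragraph*{Longer paths.}
A leaf can only be the last node of a path. So for (i) it suffices to consider
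the forest of non-root non-leaf nodes, which has at most $N$ nodes. We combine
word packing with the two-step scheme for path products~\cite{AS87}.

Let $b=\poly(k)$ be the length of a torso and let
$\ell=\lfloor(\log n)/(2b)\rfloor\ge1$. An array of size $\Oh(\sqrt n)$ gives
the composition of any sequence of at most $\ell$ torsos packed in a word.
Every node stores the packed torsos of the last $\ell$ edges above it, or of
all of them if there are fewer. This word is computed in constant time from the
word of the parent. Paths with at most $\ell$ edges can now be handled.

Choose a residue modulo $\ell$ such that at most $N/\ell$ nodes have their
depth in this residue class, and call these nodes \emph{sampled}. Under the
ancestor order they form a forest. Every node stores its closest sampled strict
ancestor. For a longer path from $z$ to $y$, the pointer at $y$ gives a sampled
node $y'$ on the path within distance $\ell$ of $y$. The highest sampled node
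$z'$ on the path is within distance $\ell$ of $z$. It is found from the pointer
at $z$ by a $\dir$ query towards $y'$ in the sampled forest, to which we add an
artificial root for this purpose.

It remains to find $\torso(z',y')$ when $z'\ne y'$. Take a centroid
decomposition of each tree of the sampled forest. For each sampled node, store
the torso between it and each of its $\Oh(\log n)$ centroid ancestors that is
comparable with it in the forest. The least common ancestor of $z'$ and $y'$ in
the centroid tree lies on the path between them, so two stored torsos suffice.
This takes time and space $\Oh((N/\ell)\log n)=\Oh(bN)$.

\paragraph*{Reaching the lower adhesion.}
For (ii), let $\tau_y$ be the tree of $\tau$ that contains $\cmp(y)$. As
$\tau[\cmp(y)]$ is connected, each component of $\tau_y-\cmp(y)$ is attached to
$\cmp(y)$ by exactly one edge. The endpoint of this edge in the component is
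its \emph{gate}, and it lies in $\adh(y)$. Since $\tau[\cmp(z)]$ is connected,
the path in $\tau$ from $v$ to the gate of its component stays in
$\cmp(z)\setminus\cmp(y)$. So we may return this gate.

Root $\tau$ and number it in preorder. There are at most $|\adh(y)|$ components
of $\tau_y-\cmp(y)$, and each is a union of at most two intervals. We store
their endpoints at $y$ using (D2), so that the gate is found by a predecessor
search. To list the attaching edges for all $y$, take each edge $uu'$ of $\tau$
and walk in the decomposition from the lower to the higher of $\tp(u)$ and
$\tp(u')$. The walks leave a node $y$ once for each of its attaching edges, so
they take total time $\Oh(kn)$. This proves Lemma~\ref{lem:torso}.\qed

\section{Reducing the space usage: proof of Theorem~\ref{thm:main}}\label{sec:space}

The size of a table is bounded in terms of $k$ alone. Fix $L=2^{\poly(k)}$, with
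$L\ge k$, so large that $\Oh(kn/L)$ tables occupy $\Oh(n)$ words, and the term
$\poly(k)\,N$ in Lemma~\ref{lem:torso} is $\Oh(n)$ for $N=\Oh(n/L)$.

\paragraph*{The tree decomposition.}
Go through the tree bottom-up. Mark a node if the margins of the nodes
reachable from it downwards through unmarked nodes, including itself, contain
at least $L$ vertices. This marks at most $n/L$ nodes. Mark also the root, and
close the marked set under $\lca$. The $\Oh(n/L)$ marked nodes are the
\emph{hubs}.

Contract each component of unmarked nodes into one node, called a \emph{piece},
whose bag is the union of their bags. A piece has fewer than $L+k$ vertices in
its bag. It has at most one child, since the hubs are closed under $\lca$. Its
adhesion and its set $\cmp$ are those of its top node. So the new decomposition
is regular, $\tau$ keeps its property, and the hubs are still unbreakable.

Call a node \emph{main} unless it is a piece without a child. There are
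$\Oh(n/L)$ main nodes. The other nodes are leaves, so their sets $\cmp$ are
disjoint, and every vertex in the adhesion of such a node has a neighbor in its
set $\cmp$. Therefore
\begin{equation}\label{eq:adh}
\sum_x|\adh(x)|=\Oh(n+m).
\end{equation}

We apply Section~\ref{sec:queries} to this decomposition, with one change in
the definitions: for a piece $x\in Y$, the classes of $\approx_x$ are just the
components of $H_x$. Then Lemma~\ref{lem:semi} does not need $x$ to be
unbreakable, and Lemma~\ref{lem:final} follows as before. By~\eqref{eq:adh},
everything except the tables fits in $\Oh(n+m)$ words. It remains to implement
Lemma~\ref{lem:local} for nodes of $Y$ with few tables.

\paragraph*{Pieces.}
We use the following labeling scheme.

\begin{theorem}[\cite{PPP24}; see also \cite{LPS25}]\label{thm:labels}
Given a $\nu$-vertex graph $B$ and $k$, one can compute in deterministic
polynomial time vertex labels of $(k\log\nu)^{\Oh(1)}$ bits with the following
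property. For all vertices $a,a'$ and every set $F'$ of at most $k$ other
vertices, whether $a$ and $a'$ are connected in $B-F'$ is determined by $k$,
$\nu$, and the labels of $a$, $a'$, and the vertices of $F'$.
\end{theorem}

For each piece $x$, apply this to $B_x=G_x[\bag(x)]$, padded with isolated
vertices to $\nu=L+k$. Append to each label the index of its vertex in $B_x$.
The labels are short and are computed in total time $2^{\poly(k)}n$. Within the
same time we fill one decoding array, indexed by tuples of labels, by trying
all tuples of at most $k+2$ vertices in all pieces.

Each vertex of $\mrg(x)$ stores its label. The node $x$ stores, in one word,
the labels of $\adh(x)$ and of the adhesion of its child, if it has one. Given
the mask of a piece $x\in Y$, we collect the labels of $F\cap\bag(x)$ in time
$\Oh(d_x)$. They determine the mask of the child, whose profile we request if
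it is affected. The graph $H_x$ is $B_x-F$ with the equivalent pairs of the
child's profile added as edges. So one lookup gives the restriction of
$\approx_x$ to $\adh(x)\setminus F$ and any two given vertices of
$\mrg(x)\setminus F$. This proves Lemma~\ref{lem:local} for pieces, using
$\Oh(n)$ words.

\paragraph*{Hubs.}
Let $\rho=k^{\Oh(k)}$ bound the sizes of the sets $R_x(v)$. Form a multigraph
on the items as follows: for each hub $x$ and each $v\in\mrg(x)$, add an edge
between every two items of $R_x(v)$. There are at most $n\rho^2$ edges. Color
the items one by one with $L\rho^2$ colors, always choosing a color that
creates the fewest monochromatic edges. This takes time $2^{\poly(k)}n$ and
leaves at most $n/L$ monochromatic edges. Call $v$ \emph{exceptional} if two
items of $R_x(v)$ have the same color. At most $n/L$ vertices are exceptional.

A \emph{portal} is a vertex in the adhesion of a main node. For each hub $x$ we
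keep the table of $(x,\emptyset)$, and the tables of $(x,\{v\})$ for those
$v\in\mrg(x)$ that are portals or exceptional. These are $\Oh(kn/L)$ tables.

In addition, every item stores its color. For each hub $x$ and $u\in\bag(x)$ we
store pointers to the connectors in $S_x(u)$, and the \emph{record} of $u$. The
record lists $u$ and these connectors with their ends, in order, with every
item replaced by its color. It is a short string. Any item that it mentions can
be retrieved in constant time through the pointers. By~\eqref{eq:adh}, the
records and pointers take $\Oh(n+m)$ words.

\begin{lemma}\label{lem:slow}
Let $x\in Y$ be a hub whose mask is known, and let $v\in\mrg(x)\setminus F$ be
a vertex that is not exceptional. One can make a step at $v$ and find the name
of its class in time $\Oh(d)$, counting requests as unit-time operations.
\end{lemma}

\begin{proof}
We run the search from $v$ while maintaining a short string, the
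\emph{transcript}. Initially it contains $d$ and the colors of the vertices of
$F$ and of the affected children of $x$. Call these at most $2d$ colors
\emph{suspicious}.

When a vertex $u$ is visited, we append its record. As long as this record
contains a suspicious color that has not been checked, we retrieve the
corresponding item, test whether it belongs to $F\cup Y'$, and append the
result. All items mentioned in the records of visited vertices lie in $R_x(v)$,
where equal colors mean equal items. An item whose color is not suspicious is
neither failed nor affected. So the transcript now determines which items of
$I_x(u)$ are failed or affected. In particular, it determines the masks of the
affected children in $I_x(u)$. We request and append the profiles of those that
have not been met before.

At this point the transcript determines whether the search can continue. If it
can, the transcript also determines a place in the record of a visited vertex
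where the next vertex is found. Each of these decisions is one lookup. There
are at most $d+1$ visits, $2d$ checks, and $d$ requests, so the time is
$\Oh(d)$.

If the component of $v$ is not large, we have the list of its vertices. It
gives the name, and a vertex of $\adh(x)$ if the component contains one.
Otherwise the name is $*$, and the outcome of the table of $(x,\emptyset)$
tells which vertices of $\adh(x)$ are in this class.
\end{proof}

In a climb, every step after the first takes place at a head that is not a
leaf, and is therefore main. So every vertex of the climb after the second is a
portal. Hence Lemma~\ref{lem:slow} is needed only $\Oh(1)$ times per query,
including the final comparison, and the query time remains $\Oh(d)$. The space
is $\Oh(n+m)$ and the construction takes time $2^{\poly(k)}n$. In view of the
reductions at the start of Section~\ref{sec:prelims}, this proves
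Theorem~\ref{thm:main}.\qed

\section{Constant query time: proof of Theorem~\ref{thm:rand}}\label{sec:rand}

We return to the data structure of Section~\ref{sec:queries}, and add the table
of $(x,\adh(z))$ for every node $z$ with parent $x$. By a \emph{list} we now
mean an adhesion or the list $R(x,Z)$ of a stored table. Let $\rho=k^{\Oh(k)}$
bound their lengths.

The \emph{active} items are the at most $3k$ elements of $F\cup Y'$, in an
order fixed by the update. To \emph{match} a list is to compute the short
string of all pairs $(i,j)$ such that the $i$th active item is the $j$th item
of the list. We first assume that a list can be matched in constant time.

\paragraph*{Updates.}
Compute $Y$, $Y'$, and the structure for locating zones as in
Section~\ref{sec:impl}. Obtain the masks of all nodes of $Y\cup Y'$ by matching
their adhesions. Then compute all their profiles by Lemma~\ref{lem:local}, and
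pack them in one short string. From now on, the outcome of any table at a node
of $Y$ can be found in constant time. Indeed, we match its list, and a lookup
produces the pattern and the required profiles.

The \emph{summary} is the short string that contains
\begin{itemize}[nosep]
\item the ancestor order on $Y\cup Y'$ and the profiles of these nodes;
\item $\torso(h,y(h))$ for each $h\in Y'\setminus Y$;
\item the outcome of the table of $(x,\adh(z))$ for each $z\in Y'$ with parent
$x$.
\end{itemize}
It is computed in time $\Oh(d)$, and this finishes the update.

\paragraph*{Queries.}
Let $h$ be a non-root node of $Y\cup Y'$, and let $h'$ be its closest strict
ancestor in this set. Then $\adh(h)\subseteq W(h')\cup\adh(h')$, and the
summary determines $\approx_{h'}$ on $(\adh(h)\cup\adh(h'))\setminus F$. A
vertex of $\adh(h)\setminus F$ either is equivalent to a vertex of $\adh(h')$,
possibly itself, or lies in $W(h')$ and is final. By iterating this, we see
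that the summary and the position of a vertex of $\adh(h)\setminus F$ determine
a final vertex of the same component, given as a position in the adhesion of a
node of $Y\cup Y'$. So this final vertex is found by one lookup.

To climb from $s$, we make the first two steps explicitly. A step in a zone of
kind (a) is made by matching the adhesion. A step in any other zone takes
constant time, by a table or by Lemma~\ref{lem:torso}. If the climb has not
ended, we now hold a vertex in the adhesion of a node of $Y\cup Y'$, and the
lookup above finishes it. We do the same for $t$. The final vertices are
compared by their names or through the torso, again in constant time.

\paragraph*{Matching by fingerprints.}
Choose a prime $p$ between $n^{1/(20k)}$ and $2n^{1/(20k)}$. Give every item an
independent uniform \emph{fingerprint} in $\{0,\dots,p-1\}$. For each list
whose fingerprints are distinct, find a number $a\in\{1,\dots,p-1\}$ such that
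\[
g_a(\varphi)=(a\varphi\bmod p)\bmod2\rho^2
\]
is injective on them. At least half of all $a$ have this property~\cite{FKS84},
so $\Oh(1)$ random trials suffice in expectation.

The update packs the fingerprints of the active items into one word $\Phi$. A
list is then matched as follows.
\begin{enumerate}[nosep]
\item A global array maps $(\Phi,a)$ to the short string of the values of $g_a$
on the entries of $\Phi$.
\item An array of size $2^{\poly(k)}$ that belongs to the list maps this string
to the \emph{candidates}. The candidate for an active item is the unique item
of the list with the same value of $g_a$, if there is one. Their positions are
returned as a short string, and their fingerprints as a word $\Phi'$.
\item A global array compares $\Phi$ and $\Phi'$ entry by entry, and we keep
the candidates that agree.
\end{enumerate}
The word $\Phi$ has $\frac3{20}\log n+\Oh(k)$ bits. So by~\eqref{eq:large} the
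global arrays have size $\Oh(\sqrt n)$.

Fix $(s,t,F)$. With exact matching, the update and the query would match
$\Oh(k)$ lists, and these lists do not depend on the fingerprints. Suppose that
the active items and the items on these lists have pairwise distinct
fingerprints. Then the actual execution coincides with the exact one. This
assumption fails with probability $\Oh(k^2\rho^2/p)$, which is at most
$n^{-1/(40k)}$ by~\eqref{eq:large}. An operation that exceeds its time bound or
meets an invalid index is aborted, and an arbitrary answer is given. This
proves Theorem~\ref{thm:rand}.\qed

\section{Lower bounds}\label{sec:lb}

In the cell-probe model, the memory consists of cells whose addresses and
contents have $w\le\beta\log n$ bits. Reading or writing a cell is a probe, and
all other computation is free. The update receives $F$. The query receives $s$
and $t$, and has access to $F$ only through the memory. We consider one update
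followed by one query.

Both proofs use the same graphs. Let $\Sigma$ be an alphabet of size $q$ and
let $1\le r\le k/2$. A \emph{constraint} is a pair $e=(A,y)$ with
$A\subseteq[k]$, $|A|=r$, and $y\in\Sigma^A$. A point $x\in\Sigma^k$
\emph{satisfies} $e$ if its restriction $x_A$ equals $y$. Given a sequence of
constraints, take the vertex set $[k]\times\Sigma$ and a vertex $t$ adjacent to
all of it. For each constraint $e=(A,y)$ in the sequence, add a new vertex
$s_e$ adjacent to $(i,y_i)$ for all $i\in A$. Put
$F_x=\{(i,x_i):i\in[k]\}$. Then
\[
F_x\text{ separates }s_e\text{ from }t
\quad\Longleftrightarrow\quad
x\text{ satisfies }e.
\]
In this section, asymptotic notation refers to $q\to\infty$, with
$k,\beta,\tu,\tq$ fixed.

\subsection{Deterministic oracles}

Let $r=\lfloor k/2\rfloor$, $j=\lceil\log\tu\rceil+2$, and $N=q^{j+1}$. Note
that $j+1\le5\log\tu$. We may assume $j\le k$, since otherwise
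Theorem~\ref{thm:lb-det} is immediate. The following lemma will be applied to
the sets of cells probed by the updates.

\begin{lemma}\label{lem:sample}
There is $\eta=\eta(k,\tu)>0$ such that the following holds for large $q$. For
each $x\in\Sigma^k$, let $P(x)$ be a set of at most $\tu$ cells in a memory of
$N^{1+o(1)}$ cells. Then there is a set $M$ of at most $N^{1-\eta}$ cells such
that at least a quarter of all constraints are satisfied by some $x$ with
$P(x)\subseteq M$.
\end{lemma}

\begin{proof}
For a cell $a$ let $B_a=\{x:a\in P(x)\}$. Call $a$ \emph{heavy} if
$|B_a|>q^{k-j}$, and \emph{light} otherwise. There are at most
$\tu q^j=\tu N/q$ heavy cells. Let $\theta=q^{-1/(3k)}$. A \emph{line in
direction $i$} is a set of $q$ points that agree outside coordinate $i$. For
$x\in B_a$, let $\ell_i(x)$ be the number of points of $B_a$ on the line in
direction $i$ through $x$. Call $i$ \emph{thin} for $(a,x)$ if
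$\ell_i(x)<\theta q$.

We claim that if $a$ is light, then all but a $k\theta$ fraction of the points
$x\in B_a$ have at least $j$ thin coordinates. Under the uniform distribution
on $B_a$, let $\pi_i(x)$ be the conditional probability of the value $x_i$
given $x_1,\dots,x_{i-1}$. Then $\prod_i\pi_i(x)=1/|B_a|$. On a line in
direction $i$, the function $\ell_i$ is constant and the values of $\pi_i$ sum
to at most $1$. Hence $\sum_{x\in B_a}\ell_i(x)\pi_i(x)\le|B_a|$. By Markov's
inequality, all but a $k\theta$ fraction of the points satisfy
$\ell_i(x)\pi_i(x)\le1/\theta$ for every $i$. For such a point,
\[
\prod_i\ell_i(x)\le\theta^{-k}|B_a|\le q^{k-j+1/3}.
\]
With fewer than $j$ thin coordinates, the product would be at least
$(\theta q)^{k-j+1}\ge q^{k-j+2/3}$. This proves the claim.

Call $x$ \emph{good for $A$} if every light cell $a\in P(x)$ has a coordinate
outside $A$ that is thin for $(a,x)$. Choose $x$ and the $r$-element set $A$
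uniformly and independently. We have $\sum_a|B_a|\le\tu q^k$, and $A$ contains
$j$ given coordinates with probability at most $2^{-j}$. So $x$ fails to be
good for $A$ with probability at most $\tu k\theta+\tu2^{-j}\le1/3$. The
constraint $(A,x_A)$ is uniformly distributed. Therefore, for at least a third
of all constraints $(A,y)$, at least half of the $q^{k-r}$ satisfying points
are good for $A$.

Fix such a constraint. For each $i\notin A$, its satisfying points split into
lines in direction $i$. For a given cell $a$, each of these lines has fewer
than $\theta q$ points $x\in B_a$ such that $i$ is thin for $(a,x)$. So a light
cell lies in $P(x)$ for at most $k\theta q^{k-r}$ good satisfying points $x$.
We can thus greedily choose at least $1/(2k\tu\theta)$ satisfying points whose
sets $P(x)$ pairwise share no light cell.

Put every heavy cell in $M$, and every light cell independently with
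probability $\theta^{1/(2\tu)}$. For the chosen points, the events
$P(x)\subseteq M$ are independent, and each has probability at least
$\theta^{1/2}$. So one of them occurs with probability $1-o(1)$. By Markov's
inequality, with probability $1-o(1)$ this happens for at least a quarter of
all constraints. With probability at least $1/2$ we also have
$|M|\le\tu N/q+2\theta^{1/(2\tu)}N^{1+o(1)}$, which is at most $N^{1-\eta}$ for
a suitable $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-det}]
Build the graph from $N$ independent uniform constraints. Then $n=N+kq+1$, so
$w\le\beta(j+1)\log q+\Oh(1)$.

A \emph{snapshot} is a set $M$ of at most $N^{1-\eta}$ addresses, together with
contents for them. There are $2^{o(N)}$ snapshots. A snapshot \emph{resolves}
$x$ if the update $F_x$, started on these contents, probes only cells of $M$.
It \emph{covers} the constraints that are satisfied by resolved points. Both
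notions depend on the snapshot alone. Call the sequence of constraints
\emph{typical} if every snapshot that covers at least a quarter of all
constraints covers at least $h=\lceil N/8\rceil$ terms of the sequence. By the
Chernoff bound and a union bound over snapshots, the sequence is typical with
probability $1-o(1)$.

We encode a typical sequence as follows. Apply Lemma~\ref{lem:sample} to the
cells probed by the updates on its graph, and take the snapshot of $M$ just
after preprocessing. Write down this snapshot, the indices of $h$ covered
terms, and the sets $A$ of all terms. This takes $\Oh(N)$ bits. For each of the
other $N-h$ terms $(A,y)$, write down $y$. For each of the $h$ chosen terms
$e$, pick a resolved point $x$ that satisfies $e$. Run the update $F_x$ and the
query $(s_e,t)$, and write down the addresses and initial contents of the cells
outside $M$ that the query probes. This takes $2\tq w+\Oh(1)$ bits per term.

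To recover a chosen term $e=(A,y)$, the decoder simulates the update $F_{x'}$
and the query $(s_e,t)$ for every resolved $x'$. It abandons a simulation that
needs an unknown cell. These updates do not touch cells outside $M$, so every
completed simulation is faithful. The simulation for $x'=x$ is completed and
answers ``disconnected''. Any completed simulation with this answer has
$x'_A=y$, because the oracle is correct. So the decoder learns $y$.

There are at least $q^{rN}/2$ typical sequences. Hence
$hr\log q\le2h\tq w+\Oh(N)$. Dividing by $h\log q$ and letting $q\to\infty$, we
get $r\le2\beta\tq(j+1)\le10\beta\tq\log\tu$.
\end{proof}

\subsection{Randomized oracles}

Here the graph is fixed, and we encode the failed set instead. Hashing
addresses to recognize the modified cells is a known device; see, for
instance,~\cite{PT11}.

\begin{proof}[Proof of Theorem~\ref{thm:lb-rand}]
Let $r=\lfloor k/(20\beta\tq)\rfloor$. The hypothesis gives
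\[
r\ge\frac{k}{40\beta\tq}\ge4\tq\log\tu,
\qquad\text{and hence}\qquad
(\tu+1)^{\tq}\le2^{r/2}.
\]
Build the graph from all constraints. Then $n\ge q^r$ and
$w\le\beta r\log q+\Oh(1)$. Suppose, for a contradiction, that for arbitrarily
large $q$ the error probability is always at most
$n^{-160\beta\tq/k}\le q^{-4}$.

Call $x$ \emph{safe} if, after the update $F_x$, the query $(s_{(A,y)},t)$ is
answered correctly whenever $y$ differs from $x_A$ in at most one coordinate.
There are $\Oh(q)$ such queries for each $x$. So we can fix the random bits of
all the algorithms in such a way that at least $q^k/2$ points are safe. We show
that a safe point has too short a description.

Let $x$ be safe. For each $A$, consider the set of cells that are written by
the update $F_x$ and probed by the query $(s_{(A,x_A)},t)$. There are at most
$(\tu+1)^{\tq}$ possibilities for this set. So it equals the same set $P$ for
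all $A$ in a family $\mathcal A_0$ of size at least $2^{-r/2}\binom kr$.

Let $h=\lceil k/8\rceil$. For $g=1,\dots,h$ we choose a coordinate $i_g$, a set
$A_g$, and a family $\mathcal A_g$, keeping
$|\mathcal A_g|\ge2^{-r/2-4rg/k}\binom kr$. Since $g-1<k/8$, the family
$\mathcal A_{g-1}$ has more than $2^{-r}\binom kr$ members, so its union has
more than $k/2$ elements. Thus some element $i_g$ of the union lies in at most
a $2r/k$ fraction of the members. Let $A_g$ be a member that contains $i_g$,
and let $\mathcal A_g$ consist of the members that avoid $i_g$. The size bound
is preserved because $1-2r/k\ge2^{-4r/k}$. By construction, $A_g$ contains
$i_g$ and none of $i_1,\dots,i_{g-1}$.

Consider the addresses written by the update, together with those probed by the
$h$ queries for the constraints $(A_g,x_{A_g})$. These are $\Oh(1)$ numbers of
$w$ bits, so distinct ones remain distinct modulo some prime $p\le w^{\Oh(1)}$.
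The description of $x$ consists of
\begin{itemize}[nosep]
\item all $i_g$ and $A_g$, and the values $x_i$ for
$i\notin\{i_1,\dots,i_h\}$;
\item the addresses of the cells of $P$ and their contents after the update;
\item the prime $p$ and the residues of all addresses written by the update.
\end{itemize}
Its length is at most
\[
(k-h)\log q+2\tq w+\Oh(\log\log q)
\le\Bigl(k-\frac k8+\frac k{10}+o(1)\Bigr)\log q .
\]

The decoder knows the memory after preprocessing. It recovers $x_{i_g}$ for
$g=h,\dots,1$. At stage $g$, all other coordinates in $A_g$ are known. It tries
every value for the missing one and simulates the corresponding query. It
abandons the simulation if the query probes an address outside $P$ whose
residue is listed. Completed simulations are faithful, and the one for the true
value is completed by the choice of $p$. As $x$ is safe, the true value is the
only one that yields the answer ``disconnected''.

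So the description determines $x$. For large $q$ it is too short to distinguish
$q^k/2$ points, a contradiction.
\end{proof}

\section{Discussion}

With fixed-parameter preprocessing, a connectivity query under vertex failures
costs no more than reading it, and this is compatible with optimal space on
large graphs. Three questions remain.

First, for deterministic oracles with almost linear space and update time
$\poly(k)$, the best query time lies between $\Omega(k/\log k)$ and $\Oh(k)$.
We do not know which bound is right.

Second, Theorem~\ref{thm:rand} keeps a table for every vertex. The compression
of Section~\ref{sec:space} does not carry over, because Lemma~\ref{lem:slow}
takes time $\Oh(d)$. Is constant query time possible in
$\Oh(kn)+2^{\poly(k)}$ words?

Third, the OMv conjecture forces a superpolynomial dependence on $k$ in the
preprocessing time, but it does not rule out an additive one. Can the data
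structure of Theorem~\ref{thm:main} be built in time
$\Oh(m)+\poly(k)\,n+2^{\poly(k)}$?

\end{document}
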